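\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\RR}{\mathbf R}

\begin{document}

\title[Biot-Savart forms in arbitrary codimension]{On the extendibility of Biot-Savart forms in arbitrary codimension}
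\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed oriented submanifold of a closed oriented Riemannian manifold. Cibotaru and Mari proved that the Biot-Savart form $d^*G(L)$ extends continuously to the oriented blow-up of $L$ for points, in codimension $1$ and $3$, and for minimal $L$ in codimension $2$. We decide the question for every $L$. In odd codimension the form extends smoothly. In even codimension it extends if and only if an explicit tensor vanishes, namely a contraction of the second fundamental form with the Pfaffian minors of the normal curvature. The tensor is always zero when $\dim L\le\operatorname{codim}L-2$, and in this range we find the optimal H\"older class of the extension. Otherwise it is generically nonzero. Minimality is necessary in codimension $2$, and is neither necessary nor sufficient in higher even codimension.
\end{abstract}

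\maketitle
\tableofcontents

\section{Introduction}

The Gauss formula computes the linking number of two knots in $\bR^3$ as the circulation along one knot of the magnetic field generated by the other. Hodge theory produces such a field on any closed oriented Riemannian manifold $M^n$. Let $L\subset M$ be a closed oriented submanifold of dimension $k$ and codimension $c=n-k\geq1$. Let $H_L$ be its harmonic Poincar\'e dual and $G$ the Green operator. The \emph{Biot-Savart form}
\[
\BS(L):=d^*G(L-H_L)
\]
has degree $c-1$, is smooth on $M\setminus L$, and solves the equation of currents
\begin{equation}\label{eqd}
d\omega=L-H_L .
\end{equation}

Write $\nu$ for the normal bundle of $L$ and $S\nu$ for its unit sphere bundle. The oriented blow-up $\Bl:\Bl_L(M)\to M$ is given near its boundary by
\[
[0,\epsilon)\times S\nu\to M,\qquad (r,v)\mapsto\exp(rv).
\]
Cibotaru and Mari \cite{CM} call a form on $M\setminus L$ \emph{extendible} if its lift to $\Bl_L(M)$ is continuous up to the boundary. They call it \emph{weakly extendible} if its pull-backs to $\{r\}\times S\nu$ converge uniformly as $r\to0$; we refer to the limit as the \emph{boundary value}. Their linking formulas come from pulling back extendible solutions of \eqref{eqd} by maps transverse to $L$. Their main result \cite[Theorem 1.1]{CM} is that $\BS(L)$ is extendible if $c\in\{1,3,n\}$, or if $c=2$ and $L$ is minimal.

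In this article we give a necessary and sufficient condition, valid in all codimensions. Take local orthonormal frames $e_1,\dots,e_k$ of $TL$ and $\nu_1,\dots,\nu_c$ of $\nu$, the latter oriented. Let $A^a$ be the shape operators and $R_{ab}$ the curvature $2$-forms of the normal connection:
\[
\langle A^aX,Y\rangle=\langle\nabla_XY,\nu_a\rangle,\qquad R_{ab}=\langle R^\perp\nu_b,\nu_a\rangle .
\]
For $c=2m$ the Pfaffian minors of the normal curvature are the $(c-2)$-forms
\[
\Pf_{ab}:=\frac1{2^{m-1}(m-1)!}\sum\varepsilon_{aba_3\dots a_c}\,R_{a_3a_4}\wedge\dots\wedge R_{a_{c-1}a_c},
\]
where $\varepsilon$ is the sign of the permutation. For $c=2$ this means $\Pf_{ab}=\varepsilon_{ab}$. We define $\cO_L=\sum_b\cO_b\otimes\nu_b\in\Omega^{c-2}(L;\nu)$ by
\begin{equation}\label{defO}
\cO_b:=\sum_{a,i}\iota_{e_i}\bigl(\langle A^ae_i,\cdot\,\rangle\wedge\Pf_{ab}\bigr).
\end{equation}
This tensor does not depend on the frames. Our main result is the following.

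\begin{theorem}\label{TA}
Let $L$ be a closed oriented submanifold of codimension $c$ in a closed oriented Riemannian manifold $M$.
\begin{itemize}
\item[(i)] If $c$ is odd, then $\BS(L)$ extends to a smooth form on $\Bl_L(M)$.
\item[(ii)] If $c=2m$, then
\[
\Bl^*\BS(L)+\frac{\log r}{2(2\pi)^m}\,dr\wedge\langle v,\cO_L\rangle
\]
extends continuously to $r=0$. In particular, $\BS(L)$ is extendible if and only if $\cO_L\equiv0$.
\item[(iii)] In all cases $\BS(L)$ has integrable coefficients and is weakly extendible. Its boundary value is the angular form \eqref{psi} of the normal connection plus the pull-back of a smooth form on $L$.
\end{itemize}
\end{theorem}

When $c=2$, the tensor $\cO_L$ is the mean curvature vector rotated by a right angle. The role of minimality turns out to be special to this codimension.

\begin{corollary}\label{CB}
Let $c$ be even.
\begin{itemize}
\item[(i)] If $c=2$, then $\BS(L)$ is extendible if and only if $L$ is minimal.
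\item[(ii)] The form $\BS(L)$ is extendible if $L$ is totally geodesic, or if $k\le c-2$, or if $c\ge4$ and the normal connection is flat.
\item[(iii)] For every even $c\ge4$ there is a complex, hence minimal, submanifold of real codimension $c$ in a closed K\"ahler manifold whose Biot-Savart form is not extendible. The cubic scroll in $\CP^4$ is an example.
\end{itemize}
\end{corollary}

The next result gives the best regularity that can be guaranteed from $k$ and $c$ alone.

\begin{theorem}\label{TC}
Let $c$ be even.
\begin{itemize}
\item[(i)] Let $k\ge c-1$. For any metric on $M$, the embeddings $L\hookrightarrow M$ whose Biot-Savart form is not extendible are open and dense in the $C^\infty$ topology.
\item[(ii)] Let $k\le c-2$ and $c\ge4$, and put $l=\max\{c-k-3,0\}$. Then $\BS(L)$ is of class $C^{l,\alpha}$ on $\Bl_L(M)$ for all $\alpha<1$. For each such $(k,c)$ there is a pair $L\subset M$ for which it is not of class $C^{l,1}$.
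\item[(iii)] If $(k,c)=(0,2)$, then $\BS(L)$ is smooth on $\Bl_L(M)$.
\end{itemize}
\end{theorem}

Thus, on any given $M$, all submanifolds of codimension $c$ have an extendible Biot-Savart form exactly when $c$ is odd or $2c\ge n+2$. When extendibility fails, it is restored by adding an explicit exact form (Corollary \ref{corr}).

Several special cases were understood before \cite{CM}. For the diagonal of a $3$-manifold, the smooth extension is due to Axelrod and Singer \cite{AS}; H\'ajek \cite{Hj} discusses the corresponding question for diagonals in other dimensions. Sun and Zhang \cite{SZ} expand Green currents along submanifolds of codimension $3$. In codimension $2$ in Euclidean space, the logarithmic term of Theorem \ref{TA}(ii) is the localized induction approximation of fluid mechanics. It is classical for curves in $\bR^3$, and was obtained by Shashikanth \cite{Sh} in $\bR^4$ and by Khesin \cite{Kh} in $\bR^n$. The expression of linking numbers through the Green operator goes back to de Rham \cite{dR}. Harris \cite{Ha} studied the primitives given by the heat flow as angular currents, a point of view close to Theorem \ref{TA}(iii).

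Our starting point is the small time expansion of $e^{-t\Delta}L$ established in \cite{CM}. The extendibility proofs given there use the geometry of its first coefficient, whereas in codimension $c$ about $c/2$ coefficients matter. We control all of them by rescaling the normal coordinates together with their differentials, in the manner of Getzler \cite{Ge}. Wang and Yan \cite{WY} use a Getzler rescaling for a related purpose, to describe Dolbeault propagators near the diagonal of a K\"ahler manifold. The leading term of our rescaled heat flow is the Thom form of Mathai and Quillen \cite{MQ}, whose relation to the heat kernel on forms appears in \cite{FS}. The next term can also be computed in closed form, and it produces $\cO_L$.

\section{Hodge theory near a submanifold}\label{S2}

We keep the sign conventions of \cite{CM}. A form $\omega$ is identified with the current $\eta\mapsto\int_M\omega\wedge\eta$, operators on currents extend those on forms, and the orientation of $\nu$ followed by that of $L$ is the orientation of $M$. Repeated indices are summed. Letters $a,b,a',b'$ denote normal directions and $i,j$ tangent ones.

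The normal exponential map identifies a neighborhood of $L$ with $T=\{r<\epsilon\}\subset\nu$. We fix a cut-off function $\chi$, compactly supported in $T$ and equal to $1$ near $L$. Forms on $L$, such as the coframe $e^i$, are pulled back to $\nu$ without change of notation. Let $y^a$ be the fiber coordinates in the frame $\nu_a$, and put
\[
\omega_{ab}=\langle\nabla^\perp\nu_b,\nu_a\rangle,\qquad\theta^a=dy^a+\omega_{ab}y^b,\qquad\Theta=\theta^1\wedge\dots\wedge\theta^c .
\]
Then $r\,dr=y^a\theta^a$ and
\begin{equation}\label{dtheta}
d\theta^a=R_{ab}y^b-\omega_{ab}\wedge\theta^b .
\end{equation}
Every form on $T$ is locally $\sum f_{IJ}(x,y)\,\theta^I\wedge e^J$ with $x\in L$. We let $\partial_a$ differentiate the coefficients $f_{IJ}$ with respect to $y^a$. We write $\iota_a$ for contraction with $\partial/\partial y^a$, and $\iota_y=y^a\iota_a$. A form occurring in an operator acts by exterior multiplication on the left.

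\begin{definition}
The monomial $f(x)y^\alpha\theta^I\wedge e^J$ has \emph{weight} $|\alpha|+|I|$. For a smooth form $\zeta$ on $T$, let $\zeta^{[w]}$ be the part of weight $w$ of its Taylor series in $y$. Let $\sF^w$ be the space of $\zeta$ whose parts of weight less than $w$ vanish. An operator has \emph{weight at least $p$} if it maps $\sF^w$ to $\sF^{w+p}$ for all $w$.
\end{definition}

A form has weight $w$ exactly when pull-back by the dilation $y\mapsto sy$ multiplies it by $s^w$. Hence weights do not depend on the frames, and they are preserved by $d$ and $\iota_y$. Taylor expansion of the coefficients writes any differential operator as a formal sum of operators of pure weight.

Let $D_a$ be the derivation of degree $0$ which vanishes on functions and on the $\theta^b$, and sends $e^i$ to $A^a_{ij}e^j$. Put
\[
P_a:=\tr A^a-D_a,\qquad K_a:=\tr A^a-2D_a .
\]
These operators commute with $\iota_b$ and $\partial_b$. Expanding the contraction in \eqref{defO} gives
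\begin{equation}\label{OP}
\cO_b=P_a\Pf_{ab}.
\end{equation}

\begin{prop}\label{codiff}
There is an expansion $d^*\sim\delta_0+\delta_1+\delta_2+\cdots$ in which $\delta_p$ has weight $p-2$ and
\[
\delta_0=-\iota_a\partial_a,\qquad\delta_1=\iota_aK_a+\sigma,\qquad\sigma:=\iota_b\,(\partial_b\rho^a)\,\iota_a .
\]
Here $\rho^a=\rho^a_i(x,y)e^i$ are $1$-forms whose coefficients are homogeneous quadratic polynomials in $y$.
\end{prop}

\begin{proof}
Extend $e_i$ to $T$ using the local trivialization of $\nu$. Normal rays are geodesics, so $\nabla_{\partial_{y^a}}\partial_{y^b}=0$ along $L$. Differentiating the components of the metric $g$ once in $y$, we find
\begin{gather*}
g(\partial_{y^a},\partial_{y^b})=\delta_{ab}+O(r^2),\qquad g(\partial_{y^a},e_i)=\omega_{ab}(e_i)y^b+O(r^2),\\
g(e_i,e_j)=\delta_{ij}-2y^aA^a_{ij}+O(r^2).
\end{gather*}
Completing the square gives $g=u_{ab}\,\tilde\theta^a\otimes\tilde\theta^b+h_{ij}\,e^i\otimes e^j$, where
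\[
u_{ab}=\delta_{ab}+O(r^2),\qquad h_{ij}=\delta_{ij}-2y^aA^a_{ij}+O(r^2),
\]
and $\tilde\theta^a-\theta^a$ is a combination of the $e^i$ with coefficients $O(r^2)$. Let $\rho^a$ be the quadratic part of $\tilde\theta^a-\theta^a$. Let $\Phi$ be the automorphism of the algebra of forms that fixes functions and the $e^i$, and sends $\theta^a$ to $\tilde\theta^a$. Both $\Phi$ and $\Phi^{-1}$ preserve each $\sF^w$, and $\Phi-1-\rho^a\iota_a$ has weight at least $2$.

Let $(\partial_{y^a},X_i)$ be the frame dual to $(\tilde\theta^a,e^i)$. The fields $X_i$ are tangent to $L$ along $L$. In this coframe
\[
d=\Phi\,\theta^a\partial_a\,\Phi^{-1}+e^iX_i+Z,
\]
where $X_i$ acts on coefficients, and $Z$ is the operator of order zero obtained by differentiating the coframe. Monomials with different numbers of factors $\tilde\theta$ are orthogonal. The adjoint of $e^iX_i$ therefore preserves this number. It differentiates only along the $X_i$, so it has weight at least $0$.

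Since $\tilde\theta^a$ restricts to $dy^a$ on each fiber, $d\tilde\theta^a$ has no term with two factors $\tilde\theta$. Also, $de^i$ has no factor $\tilde\theta$ at all. So $Z$ never increases the number of these factors, and $Z^*$ never decreases it. Thus $Z^*$ has weight at least $0$ as well.

It remains to take the adjoint of the first summand. Let $\langle\,,\rangle_0$ be the metric making $(\theta^a,e^i)$ orthonormal. Then
\[
(\Phi\zeta,\Phi\zeta')_{L^2}=\int\langle Q\zeta,\zeta'\rangle_0\,dy\,d\!\vol_L,\qquad Q=\sqrt{\det u\,\det h}\ \ {\textstyle\bigwedge}(u^{-1})\otimes{\textstyle\bigwedge}(h^{-1}).
\]
The operator $Q$ preserves the number of factors $\theta$. We have $\sqrt{\det h}=1-y^a\tr A^a+O(r^2)$ and $\bigwedge(h^{-1})=1+2y^aD_a+O(r^2)$, so $Q-1+y^aK_a$ has weight at least $2$. The required adjoint is $\Phi Q^{-1}\delta_0\,Q\Phi^{-1}$. Modulo operators of weight at least $0$ it equals
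\[
\delta_0+[\,y^aK_a+\rho^a\iota_a,\ \delta_0\,]=\delta_0+\iota_aK_a+\iota_b(\partial_b\rho^a)\iota_a .\qedhere
\]
\end{proof}

It follows that $\Delta\sim\sum_{p\ge0}\Delta_p$, where $\Delta_p:=d\delta_p+\delta_pd$ has weight $p-2$ and commutes with $d$.

\begin{lemma}\label{model}
One has $\Delta_0=-\partial_a\partial_a+\RR$, where $\RR:=R_{ab}\,\iota_a\iota_b$.
\end{lemma}

\begin{proof}
The Lie derivative along $\partial_{y^a}$ is $\mathcal L_a=d\iota_a+\iota_ad=\partial_a+\omega_{ba}\iota_b$. Hence $\delta_0=-\iota_a\mathcal L_a+\omega_{ab}\iota_a\iota_b$ and
\[
\Delta_0=-\mathcal L_a\mathcal L_a+(d\omega_{ab})\iota_a\iota_b-\omega_{ab}[d,\iota_a\iota_b].
\]
Both sides of the asserted identity are independent of the frame. On the fiber over a given point of $L$, it follows by choosing a frame with $\omega_{ab}=0$ at that point.
\end{proof}

\section{Small time asymptotics after rescaling}\label{S3}

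Put $\Omega_t:=e^{-t\Delta}L$ and $f_t:=(4\pi t)^{-c/2}e^{-r^2/4t}$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.5 and Sections 6--7]{CM}}]\label{CMheat}
There are smooth $c$-forms $\eta_q$ on $T$, with $\eta_0=\Theta$ at the points of $L$, such that
\[
\Omega:=f_t\sum_{q\ge0}t^q\eta_q
\]
is a formal solution of $(\partial_t+\Delta)\Omega=0$. For every $l$ and all sufficiently large $N$,
\begin{equation}\label{rem}
\Bigl\|\Omega_t-\chi f_t\sum_{q\le N}t^q\eta_q\Bigr\|_{C^l(M)}=O(t^l),\qquad0<t\le1 .
\end{equation}
\end{theorem}

We recall why the remainder can be taken in this form. The truncated sum tends to $L$ as $t\to0$. Its image under $\partial_t+\Delta$ is $O(t^l)$ in any prescribed Sobolev norm once $N$ is large. Since $e^{-t\Delta}$ is uniformly bounded on Sobolev spaces, Duhamel's formula gives \eqref{rem}.

Give $t$ the weight $2$, so that $f_t$ has weight $-c$. The part of weight $w$ of $\Omega$ is
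\[
\Omega^{[w]}=f_t\sum_{q\ge0}t^q\eta_q^{[w+c-2q]},
\]
and it is zero for $w<-c$. It belongs to the space $\mathcal E$ of finite sums $f_t\sum_{q\ge0}t^q\xi_q$ with $\xi_q$ polynomial in $y$. We call the value of $\xi_0$ at $y=0$ (not its pull-back to $L$) the \emph{initial coefficient} of such a sum. The initial coefficient of $\Omega^{[w]}$ is $\Theta$ for $w=0$, and is zero otherwise. Separating weights in the formal heat equation gives
\begin{equation}\label{rec}
(\partial_t+\Delta_0)\Omega^{[w]}=-\sum_{p\ge1}\Delta_p\Omega^{[w-p]} .
\end{equation}

\begin{lemma}\label{uniq}
An element of $\mathcal E$ which is annihilated by $\partial_t+\Delta_0$ and has zero initial coefficient is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{model},
\begin{equation}\label{conj}
(\partial_t+\Delta_0)(f_t\xi)=f_t\bigl(\partial_t+t^{-1}y^a\partial_a-\partial_a\partial_a+\RR\bigr)\xi .
\end{equation}
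Thus $(y^a\partial_a+q)\xi_q=-\Delta_0\xi_{q-1}$, with $\xi_{-1}=0$. For $q=0$ this says that $\xi_0$ is independent of $y$, so $\xi_0=0$. For $q>0$ the operator $y^a\partial_a+q$ is injective on polynomials, and induction finishes the proof.
\end{proof}

The operator $\RR$ is nilpotent, so we may define
\[
E:=e^{-t\RR}\Theta,\qquad U:=f_tE,\qquad W:=tf_t\bigl(\iota_aP_a+\tfrac12\sigma\bigr)E .
\]
The coefficients of $E$ do not depend on $y$. The forms $U,W\in\mathcal E$ have weights $0$ and $1$, and $U$ is the Mathai-Quillen Thom form of $\nu$.

\begin{theorem}\label{two}
One has $\Omega^{[w]}=0$ for $w<0$, while $\Omega^{[0]}=U$ and $\Omega^{[1]}=-dW$.
\end{theorem}

\begin{proof}
The first claim follows by induction on $w$ from \eqref{rec} and Lemma \ref{uniq}. By \eqref{conj}, $(\partial_t+\Delta_0)U=0$. The initial coefficient of $U$ is $\Theta$, so the lemma gives $\Omega^{[0]}=U$.

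Next, $dU=f_t\bigl(dE-\frac1{2t}y^a\theta^a\wedge E\bigr)$ lies in $\mathcal E$, because $\theta^a\wedge\Theta=0$. Its initial coefficient is zero, because $d\Theta$ vanishes at $y=0$ by \eqref{dtheta}. As $d$ commutes with $\Delta_0$, the lemma gives $dU=0$. Equation \eqref{rec} for $w=1$ now reads
\begin{equation}\label{rec1}
(\partial_t+\Delta_0)\Omega^{[1]}=-d\delta_1U .
\end{equation}

We claim that
\begin{equation}\label{eqW}
(\partial_t+\Delta_0)W=\delta_1U .
\end{equation}
The operator $[D_a,\RR]=(D_aR_{a'b'})\iota_{a'}\iota_{b'}$ commutes with $\RR$, and $D_a\Theta=0$. Hence $D_aE=-t[D_a,\RR]E$, and so
\[
(\partial_t+\RR)(tD_aE)=D_aE-t[D_a,\RR]E=2D_aE .
\]
Together with $(\partial_t+\RR)(tE)=E$, this gives
\[
(\partial_t+\RR)(t\,\iota_aP_aE)=\iota_aK_aE .
\]
The operator $\sigma$ is linear in $y$ and commutes with $\RR$. Therefore
\[
\bigl(\partial_t+t^{-1}y^a\partial_a-\partial_a\partial_a+\RR\bigr)(t\sigma E)=2\sigma E .
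\]
The last two identities and \eqref{conj} prove \eqref{eqW}.

By \eqref{rec1} and \eqref{eqW}, $\Omega^{[1]}+dW$ is annihilated by $\partial_t+\Delta_0$. Since $d(tf_t)=-\frac12f_t\,y^a\theta^a$, the form $dW$ lies in $\mathcal E$ and has zero initial coefficient. Lemma \ref{uniq} gives $\Omega^{[1]}=-dW$.
\end{proof}

\begin{corollary}\label{dstar}
The series $d^*\Omega$ has no terms of weight less than $-2$, and
\[
(d^*\Omega)^{[-2]}=\frac{f_t}{2t}\,\iota_yE,\qquad(d^*\Omega)^{[-1]}=\partial_tW+dV,\qquad V:=\tfrac12f_t\,\iota_y\bigl(\iota_aP_a+\tfrac12\sigma\bigr)E .
\]
\end{corollary}

\begin{proof}
We have $\delta_0(f_t\xi)=f_t\bigl(\frac1{2t}\iota_y+\delta_0\bigr)\xi$. This computes the lowest term $\delta_0U$. By \eqref{eqW}, the next term is
\[
\delta_1U-\delta_0dW=\partial_tW+d\delta_0W .
\]
Finally $\delta_0W=V$, because $\iota_aP_aE$ is independent of $y$ and $\delta_0\sigma E=-\iota_{b'}\iota_b(\partial_{b'}\partial_b\rho^a)\iota_aE=0$.
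\end{proof}

\section{The singularity of the Biot-Savart form}\label{S4}

Suppose for the moment that $c=2m$. In a series $f_t\sum_{q\ge q_0}t^q\xi_q$, expand both the $\xi_q$ and the factor $e^{-r^2/4t}$ in powers of $y$. Each Taylor coefficient is then a formal Laurent series in $t$. We denote by $\Res$ the operation of taking the coefficient of $t^{-1}$. It commutes with $d$, vanishes on $t$-derivatives, and raises weights by $2$. By \eqref{rem}, the Laurent series obtained from $\Omega$ and $d^*\Omega$ are the asymptotic expansions of the Taylor coefficients of $\Omega_t$ and $d^*\Omega_t$.

\begin{definition}\label{defL}
For $c$ even, let $\Lambda$ be a smooth form on $T$ with Taylor series $-2\Res d^*\Omega$ along $L$; it exists by Borel's lemma. For $c$ odd, let $\Lambda=0$. We denote by $w(L)$ the least $w$ with $\Lambda^{[w]}\ne0$, and put $w(L)=\infty$ if there is none.
\end{definition}

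We also need Chern's angular form \cite{Ch}, which in our notation is the pull-back to $S\nu$ of
\begin{equation}\label{psi}
\psi:=\frac1{2\pi^{c/2}}\sum_{0\le2q<c}\frac{\Gamma(\frac c2-q)}{4^q\,q!}\ \iota_y(-\RR)^q\Theta .
\end{equation}

\begin{theorem}\label{struct}
The current $\BS(L)$ is a form with integrable coefficients. The form $\BS(L)-(\log r)\Lambda$ is smooth on $[0,\epsilon)\times S\nu$, and its boundary value is $\psi$ plus the pull-back of a smooth form on $L$.
\end{theorem}

\begin{proof}
By the spectral theorem and duality,
\[
\BS(L)=\int_0^1d^*\Omega_t\,dt+d^*G(\Omega_1-H_L),
\]
and the last term is smooth on $M$. The gradient of $r^2/2$ is $y^a\partial_{y^a}$, so
\[
d^*\Omega=f_t\sum_{q\ge0}t^{q-1}\zeta_q,\qquad\zeta_q:=\tfrac12\iota_y\eta_q+d^*\eta_{q-1},\qquad\eta_{-1}:=0 .
\]
As $\zeta_0=O(r)$, estimate \eqref{rem} gives $\|d^*\Omega_t\|_{L^1}=O(t^{-1/2})$. This proves integrability. Corollary \ref{dstar} says that
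\begin{equation}\label{zeta}
\zeta_q\in\sF^{c-2q},\qquad\zeta_q^{[c-2q]}=\frac1{2\,q!}\,\iota_y(-\RR)^q\Theta .
\end{equation}

Fix $l$. For $N$ large, \eqref{rem} shows that modulo $C^l$ forms on $T$
\[
\BS(L)\equiv\sum_{q\le N}I_q(r)\zeta_q,\qquad I_q(r):=\int_0^1f_t\,t^{q-1}dt=(4\pi)^{-c/2}\int_1^\infty e^{-r^2s/4}s^{\frac c2-q-1}ds .
\]
By the series expansion of the incomplete gamma function, modulo smooth functions of $r^2$,
\[
(4\pi)^{c/2}I_q(r)\equiv
\begin{cases}
\Gamma(\frac c2-q)\,(r/2)^{2q-c}&\text{if $c$ is odd or $2q<c$},\\[1mm]
-2\log r\ \dfrac{(-r^2/4)^{q-m}}{(q-m)!}&\text{if $c=2m$ and $q\ge m$}.
\end{cases}
\]
For $c=2m$ we also have
\[
\Res d^*\Omega=(4\pi)^{-m}\sum_{q\ge m}\frac{(-r^2/4)^{q-m}}{(q-m)!}\,\zeta_q .
\]
So the coefficient of $\log r$ in $\sum_{q\le N}I_q\zeta_q$ differs from $\Lambda$ by a smooth form vanishing to order $2(N-m+1)$ along $L$. The product of this difference with $\log r$ is $C^l$ for $N$ large. Modulo $C^l$ forms on $T$ we obtain
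\begin{equation}\label{polar}
\BS(L)-(\log r)\Lambda\equiv\pi^{-c/2}\sum_q4^{-q}\,\Gamma(\tfrac c2-q)\,r^{2q-c}\zeta_q ,
\end{equation}
where $q<m$ if $c=2m$, and $q\le N$ if $c$ is odd.

By \eqref{zeta}, $\iota_y\zeta_q^{[c-2q]}=0$. Lemma \ref{blow}(i) of the Appendix shows that the terms of \eqref{polar} with $2q<c$ are smooth on the blow-up, and that their boundary values add up to $\psi$. The terms with $2q>c$ are smooth on the blow-up and have zero boundary value. A $C^l$ form on $T$ lifts to a $C^l$ form whose boundary value is pulled back from $L$. Since $l$ is arbitrary, the theorem follows.
\end{proof}

\begin{prop}\label{logterm}
Let $c=2m$. Every $\Lambda^{[w]}$ is closed, and
\[
\Lambda^{[0]}=0,\qquad\Lambda^{[1]}=-\frac1{2(2\pi)^m}\,d\bigl(y^b\cO_b\bigr).
\]
\end{prop}

\begin{proof}
Since $d\Omega_t=0$, all Taylor coefficients of $d\Omega$ vanish. Hence
\[
d\Res d^*\Omega=\Res\Delta\Omega=-\Res\partial_t\Omega=0,
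\]
which is the first claim. By Corollary \ref{dstar}, $\Lambda^{[0]}=-\Res(t^{-1}f_t\,\iota_yE)$. This form has weight $0$ and each of its terms contains a factor $y^a$, so it is zero.

The same corollary gives $\Lambda^{[1]}=-2\,d\Res V$. The form $\Res V$ has weight $1$, so terms of degree at least two in $y$ do not contribute to it. We may therefore discard $\sigma$ and replace $e^{-r^2/4t}$ by $1$. This leaves
\[
\Res V=\frac1{2(4\pi)^m}\,y^bP_a\,\iota_b\iota_a\frac{(-\RR)^{m-1}}{(m-1)!}\Theta .
\]
Now $-\RR=R_{ab}\iota_b\iota_a$ and $\iota_{a_c}\cdots\iota_{a_1}\Theta=\varepsilon_{a_1\dots a_c}$. Consequently
\[
\iota_b\iota_a(-\RR)^{m-1}\Theta=2^{m-1}(m-1)!\,\Pf_{ab},
\]
and \eqref{OP} gives $\Res V=\frac14(2\pi)^{-m}y^b\cO_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
For $c$ odd, everything is contained in Theorem \ref{struct}. Let $c=2m$. By Proposition \ref{logterm}, $\Lambda\in\sF^1$. Cartan's formula gives $\iota_yd(y^b\cO_b)=y^b\cO_b$. By Lemma \ref{blow},
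\[
\Bl^*\bigl((\log r)\Lambda\bigr)=r\log r\,\alpha_r+\log r\,dr\wedge\beta_r,\qquad\beta_0=-\frac{\langle v,\cO_L\rangle}{2(2\pi)^m},
\]
where $\alpha_r,\beta_r$ are forms on $S\nu$ depending smoothly on $r\ge0$. Both $r\log r\,\alpha_r$ and $\log r\,(\beta_r-\beta_0)$ tend to $0$ uniformly. Together with Theorem \ref{struct}, this proves (ii) and (iii).
\end{proof}

The number $w(L)$ determines the regularity of $\BS(L)$ exactly.

\begin{corollary}\label{reg}
Let $c$ be even and $w=w(L)$. Then $w\ge\max\{1,c-1-k\}$, and $w=1$ if and only if $\cO_L\not\equiv0$. If $2\le w<\infty$, then $\BS(L)$ is of class $C^{w-2,\alpha}$ on $\Bl_L(M)$ for all $\alpha<1$, but not of class $C^{w-2,1}$. If $w=\infty$, it is smooth.
\end{corollary}

\begin{proof}
A monomial of degree $c-1$ contains at least $c-1-k$ factors $\theta$. This and Proposition \ref{logterm} prove the first two claims. For finite $w$, Theorem \ref{struct} and Lemma \ref{blow} show that $\Bl^*\BS(L)$ is a smooth form plus
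\[
r^w\log r\,\alpha_r+r^{w-1}\log r\,dr\wedge\beta_r .
\]
Here $\beta_0\ne0$ by Lemma \ref{blow}(ii), since $\Lambda^{[w]}$ is closed. The regularity is therefore that of $r^{w-1}\log r$. If $w=\infty$, then $(\log r)\Lambda$ is smooth.
\end{proof}

\begin{corollary}\label{corr}
For every $L$ of codimension $2m$, the form
\[
\BS(L)+\frac1{2(2\pi)^m}\,d\bigl(\chi\log r\ y^b\cO_b\bigr)
\]
is an extendible solution of \eqref{eqd}.
\end{corollary}

\begin{proof}
The form in parentheses is of class $W^{1,1}$, so its pointwise differential is a closed current and \eqref{eqd} is preserved. Near $L$ this differential is $\log r\,d(y^b\cO_b)+dr\wedge\langle v,\cO_L\rangle$. The second summand is smooth on the blow-up. By Proposition \ref{logterm}, the total coefficient of $\log r$ now lies in $\sF^2$, and Lemma \ref{blow} gives continuity.
\end{proof}

\begin{remark}
The correction is exact on $M\setminus L$, so it does not change integrals over cycles there. Hence the derivation of asymmetric linking formulas in \cite[Section 2]{CM} applies to $\BS(L)$ with no restriction on the codimension or on the mean curvature.
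\end{remark}

\section{Examples and optimal regularity}\label{S5}

In this section $c=2m$, and projective spaces carry the Fubini-Study metric. The following lemma carries examples to higher dimensions.

\begin{lemma}\label{prod}
For the Riemannian products $L\times S^1\subset M\times S^1$ and $L\times\CP^1\subset M\times\CP^2$ one has
\[
w(L\times S^1)=w(L),\qquad w(L\times\CP^1)\le w(L).
\]
\end{lemma}

\begin{proof}
The heat flow of $L\times S^1$ is the pull-back of $\Omega_t$, which gives the equality. The heat flow of $L\times\CP^1$ is $\Omega_t\wedge\Omega_t'$, where $\Omega'_t$ is that of the line $\CP^1\subset\CP^2$. The pull-back of $\Omega_t'$ to the line is $U(2)$-invariant, and its integral is the self-intersection number $1$. So it is the normalized area form $\kappa$, for every $t$. The pull-back of $d^*\Omega_t'$ is an invariant $1$-form, hence zero. Thus
\[
d^*(\Omega_t\wedge\Omega'_t)=d^*\Omega_t\wedge\Omega_t'+\Omega_t\wedge d^*\Omega_t'
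\]
pulls back to $d^*\Omega_t\wedge\kappa$ on $M\times\CP^1$. Taking residues, the logarithmic coefficient of the product pulls back to $\Lambda\wedge\kappa$ as a Taylor series. The pull-back commutes with normal dilations, so it preserves weights.
\end{proof}

To compute $\cO_L$, identify $2$-forms on $L$ with skew-symmetric matrices. Then $D_a$ acts on them as the anticommutator with $A^a$, and the Ricci equation reads
\begin{equation}\label{ricci}
R_{ab}=\langle R^M(\cdot,\cdot)\nu_b,\nu_a\rangle+[A^a,A^b].
\end{equation}
We shall use the anticommuting matrices $\tau_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\tau_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{example}[The cubic scroll]\label{scroll}
Let $L\subset\CP^4$ be the smooth complex surface which is the closure of $\{[1:z_1:z_2:z_1^2:z_1z_2]\}$. Here $k=c=4$. In affine coordinates the metric is Euclidean to first order at the origin. The shape operators at that point are therefore the Hessians of the real and imaginary parts of $z_1^2$ and $z_1z_2$:
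\[
A^1=B\otimes\tau_1,\quad A^2=B\otimes\tau_2,\quad A^3=\tau_2\otimes\tau_1,\quad A^4=\tau_2\otimes\tau_2,\qquad B=\begin{pmatrix}2&0\\0&0\end{pmatrix}.
\]
They are traceless and anticommute with the complex structure. The ambient term in \eqref{ricci} is a multiple of the K\"ahler form of $L$, so it is annihilated by every $D_a$. By \eqref{OP},
\[
\cO_b=-\tfrac12\varepsilon_{aba'b'}D_a[A^{a'},A^{b'}]=-2\varepsilon_{aba'b'}A^aA^{a'}A^{b'} .
\]
Take $b=4$. The two products with $A^3$ in the middle vanish, since $B\tau_2B=0$. The other four give
\[
\cO_4=-4\,(\tau_2B^2-B^2\tau_2)\otimes\tau_2\ne0 .
\]
\end{example}

\begin{proof}[Proof of Corollary \ref{CB}]
For $c=2$ we have $\cO_b=\varepsilon_{ab}\tr A^a$, which proves (i). For (ii), note that the $(c-1)$-forms contracted in \eqref{defO} vanish under each of the three hypotheses. For (iii), apply Lemma \ref{prod} to Example \ref{scroll}, multiplying $m-2$ times by $\CP^1\subset\CP^2$. The resulting complex submanifold has $w=1$.
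\end{proof}

The next two examples attain the bound $w(L)\ge c-1-k$ for $k=0$ and $k=1$. In both, $c=2m\ge4$.

\begin{example}[A point with $w=c-1$]\label{point}
Let $L=\{x_0\}$ and let $p_t$ be the scalar heat kernel of $M^c$. Then $\Omega_t=p_t(x_0,\cdot)\vol_M$. On the diagonal there is the classical expansion
\[
p_t(x,x)\sim(4\pi t)^{-m}\sum_{q\ge0}t^qu_q(x),
\]
valid in $C^\infty$, whose coefficients are local invariants of the metric \cite[Chapter 2]{BGV}. By the symmetry of $p_t$, the gradient of $p_t(x_0,\cdot)$ at $x_0$ is half the gradient of $x\mapsto p_t(x,x)$. Hence
\[
\Lambda=(4\pi)^{-m}\,\iota_{\nabla u_{m-1}}\vol_M\qquad\text{at }x_0 .
\]
Choose a connected $M$ containing a flat open set and also an open set isometric to a piece of $S^3\times\bR^{c-3}$. On the first, $u_{m-1}=0$. On the second, $u_{m-1}=1/(m-1)!$, because $p_t(x,x)\sim(4\pi t)^{-3/2}e^t$ to all orders on the unit sphere $S^3$. So $\nabla u_{m-1}(x_0)\ne0$ for some $x_0$, and then $w(L)=c-1$.
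\end{example}

\begin{example}[A curve with $w=c-2$]\label{curve}
Let $M$ be a flat torus of dimension $c+1$, with Euclidean coordinates $x^1,\dots,x^{c+1}$. Let $L$ be an embedded closed curve given near the origin by
\[
\gamma(s)=(s,s^2,s^{c-1},0,\dots,0),\qquad|s|<s_0 .
\]
The heat flow acts on coefficients by convolution with the periodized Gaussian. Up to an exponentially small error, the value of $d^*\Omega_t$ at the origin is therefore
\[
\pm\frac1{2t}(4\pi t)^{-\frac{c+1}2}\int_{-s_0}^{s_0}e^{-|\gamma(s)|^2/4t}\ \iota_{\gamma(s)}\iota_{\gamma'(s)}\vol_M\,ds .
\]
The coefficient of $dx^1\wedge dx^4\wedge\dots\wedge dx^{c+1}$ in $\iota_\gamma\iota_{\gamma'}\vol_M$ is $\pm(c-3)s^c$. Since $c$ is even, the integral of $e^{-|\gamma|^2/4t}s^c$ is asymptotic to a positive multiple of $t^{(c+1)/2}$. The corresponding coefficient of $d^*\Omega_t$ is thus asymptotic to a nonzero multiple of $t^{-1}$. At the origin this monomial has $c-2$ normal factors. Hence $\Lambda^{[c-2]}\ne0$ and $w(L)=c-2$.
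\end{example}

\begin{proof}[Proof of Theorem \ref{TC}]
(i) By \eqref{ricci}, the value of $\cO_L$ at a point $p$ depends continuously on the $2$-jet of the embedding at $p$. So $\cO_L\not\equiv0$ is an open condition.

For density, fix $p$ and $T_pL$. Write $L$ near $p$ as a graph in normal coordinates. Adding a small cut-off quadratic map changes the operators $A^a$ at $p$ by any prescribed small amount. The value of $\cO_L$ at $p$ is a polynomial in these operators, so it suffices to show that this polynomial is nonzero. Its homogeneous part of degree $c-1$ is obtained by replacing $R_{ab}$ with $[A^a,A^b]$.

We evaluate this part on the following operators, which exist because $k\ge c-1$. Let $A^1$ be the orthogonal projection onto $e_1$, and let $A^2=0$. For $2\le q\le m$, let $A^{2q-1}$ and $A^{2q}$ act as $\tau_1$ and $\tau_2$ on the plane spanned by $e_{2q-2},e_{2q-1}$, and as zero on its orthogonal complement. The only nonzero commutators with $a<b$ are $[A^{2q-1},A^{2q}]=2e^{2q-2}\wedge e^{2q-1}$, for $q\ge2$. Hence $\Pf_{ab}=0$ unless $\{a,b\}=\{1,2\}$, and
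\[
\cO_2=\iota_{e_1}(e^1\wedge\Pf_{12})=2^{m-1}e^2\wedge\dots\wedge e^{c-1}\ne0,
\]
where the empty product is $1$.

(ii) By Corollaries \ref{CB}(ii) and \ref{reg}, $w(L)\ge\max\{c-1-k,2\}=l+2$. This gives the asserted regularity. For sharpness we need examples with $w(L)=l+2$.

Suppose first that $k\le c-3$. Write $k=2j+k_0$ with $k_0\in\{0,1\}$. Then $c-2j$ is even and at least $4$. Take Example \ref{point} if $k_0=0$, or Example \ref{curve} if $k_0=1$, in codimension $c-2j$. Multiply it $j$ times by $\CP^1\subset\CP^2$. The result has dimension $k$ and codimension $c$, and Lemma \ref{prod} gives $w\le c-2j-1-k_0=c-1-k$. If $k=c-2$, take the example of dimension $c-3$, which has $w=2$, and multiply it by a circle.

(iii) Let $z$ be an isothermal coordinate centered at a point of $L$. With the sign given by the orientation of that point, $\phi=\pm\frac1{2\pi}d\arg z$ satisfies $d\phi=L$ near it. Also $d^*\phi=0$ as a current, because $*\phi$ is a multiple of $d\log|z|$. Thus $(d+d^*)(\BS(L)-\phi)=-H_L$, and $\BS(L)-\phi$ is smooth by elliptic regularity. The form $\phi$ is smooth on the blow-up, which completes the proof.
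\end{proof}

\appendix
\section{Weights and the oriented blow-up}

The following lemma converts weights into regularity on $[0,\epsilon)\times S\nu$. General criteria for continuous extendibility can be found in \cite[Appendix B]{CM}.

\begin{lemma}\label{blow}
Let $\zeta\in\sF^w$ with $w\ge0$. Then
\[
\Bl^*\zeta=r^w\alpha_r+r^{w-1}dr\wedge\beta_r,
\]
where $\alpha_r,\beta_r$ are forms on $S\nu$ depending smoothly on $r\in[0,\epsilon)$. The forms $\alpha_0$ and $\beta_0$ are the pull-backs to $S\nu$ of $\zeta^{[w]}$ and $\iota_y\zeta^{[w]}$. Moreover:
\begin{itemize}
\item[(i)] if $\iota_y\zeta^{[w]}=0$, then $r^{-w}\zeta$ is smooth on the blow-up, with boundary value $\alpha_0$;
\item[(ii)] if $w\ge1$ and $\zeta^{[w]}$ is closed and nonzero, then $\beta_0\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_r:S\nu\to T$ be the map $v\mapsto rv$. The blow-down sends $r\partial_r$ to $y^a\partial_{y^a}$, so
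\[
\Bl^*\zeta=\lambda_r^*\zeta+r^{-1}dr\wedge\lambda_r^*\iota_y\zeta .
\]
The families $\lambda_r^*\zeta$ and $\lambda_r^*\iota_y\zeta$ are smooth in $r$. The coefficients of $r^p$ in their Taylor series are the pull-backs to $S\nu$ of $\zeta^{[p]}$ and $\iota_y\zeta^{[p]}$. Both families are therefore divisible by $r^w$, which proves the first assertion. In case (i), $\beta_r$ is divisible by $r$, and the claim follows.

In case (ii), Cartan's formula gives $w\zeta^{[w]}=d\iota_y\zeta^{[w]}$, so $\iota_y\zeta^{[w]}\ne0$. This form is homogeneous and is annihilated by $\iota_y$. It is thus determined by its pull-back to $S\nu$, and so $\beta_0\ne0$.
\end{proof}

\begin{thebibliography}{BGV}

\bibitem[AS]{AS} S. Axelrod, I. M. Singer, \emph{Chern-Simons perturbation theory II}, J. Differential Geom. 39 (1994), 173--213.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

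\bibitem[Ch]{Ch} S.-S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. 46 (1945), 674--684.

\bibitem[CM]{CM} D. Cibotaru, L. Mari, \emph{On linking numbers and Biot-Savart kernels}, arXiv:2509.02802.

\bibitem[dR]{dR} G. de Rham, \emph{Differentiable Manifolds: Forms, Currents, Harmonic Forms}, Springer, 1984.

\bibitem[FS]{FS} D. Fine, S. Sawin, \emph{A rigorous path integral for supersymmetric quantum mechanics and the heat kernel}, arXiv:0705.0638.

\bibitem[Ge]{Ge} E. Getzler, \emph{A short proof of the local Atiyah-Singer index theorem}, Topology 25 (1986), 111--117.

\bibitem[Hj]{Hj} P. H\'ajek, \emph{IBL-infinity model of string topology from perturbative Chern-Simons theory}, arXiv:2003.07933.

\bibitem[Ha]{Ha} B. Harris, \emph{Cycle pairings and the heat equation}, Topology 32 (1993), 225--238.

\bibitem[Kh]{Kh} B. Khesin, \emph{Symplectic structures and dynamics on vortex membranes}, arXiv:1201.5914.

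\bibitem[MQ]{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986), 85--110.

\bibitem[Sh]{Sh} B. N. Shashikanth, \emph{Vortex dynamics in $\bR^4$}, arXiv:1110.2717.

\bibitem[SZ]{SZ} S. Sun, R. Zhang, \emph{Complex structure degenerations and collapsing of Calabi-Yau metrics}, arXiv:1906.03368.

\bibitem[WY]{WY} M. Wang, J. Yan, \emph{Feynman graph integrals on K\"ahler manifolds}, arXiv:2507.09170.

\end{thebibliography}

\end{document}
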